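\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Moment Conditions for Dynamic Panel Logit Models\\ with Fixed Effects and Feedback of Finite Duration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper extends the moment conditions of \cite{HW} for the dynamic logit model with fixed effects to explanatory variables that respond to the last $p$ outcomes. The response is unknown, and it may differ arbitrarily across individuals and over time. Honor\'e and Weidner cover $p=1$, while unrestricted feedback is known to leave no moment conditions. We settle all the cases in between. For every $p\geq 2$, moment conditions that are free of the fixed effects and of the feedback exist if and only if at least $p^2+1$ time periods are observed after the initial condition. We give such moment conditions in closed form. At the same threshold, the common parameters become generically point identified and estimable at the root-$n$ rate.
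\end{abstract}

\section{Introduction}

This paper studies the dynamic binary logit model with individual-specific fixed effects, observed for many individuals over a fixed number $T$ of time periods. \cite{HW} construct moment conditions for this model that do not involve the fixed effects. Their result holds for every $T\geq 3$, and it assumes that the explanatory variables are strictly exogenous. Our contribution is to replace strict exogeneity by feedback of any finite duration, and to find the exact number of time periods that this requires.

The economic motivation is that explanatory variables often react to past outcomes. A spouse's earnings may adjust to a person's recent employment, benefits depend on employment during a look-back window, and retailers target promotions at recent buyers. The econometrician rarely knows the form of this reaction, and has little reason to think that it is the same for everybody. It is often easier to bound how long the reaction lasts.

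Econometrically, the two ends of the problem are understood. In an appendix, \cite{HW} show that their moment conditions survive arbitrary feedback from the last outcome, and they point to more general predetermined regressors as a direction for further work. At the other end, \cite{BDG23} show that under unrestricted feedback the logit model has no moment conditions, and its coefficient is not point identified, however long the panel is. To our knowledge it has been open whether any moment condition survives unknown, individual-specific feedback from the last two outcomes.

We let the explanatory variables depend on the last $p$ outcomes through an unobserved rule. The rule is specific to the individual and to the time period, and it may be related to the fixed effect in any way. Define
\[
T_1=3,\qquad T_p=p^2+1\quad\text{for } p\geq 2 .
\]
For $T\geq T_p$ we construct explicit moment functions (Theorem~\ref{th:exist}). For $T<T_p$ we prove that there are none, provided that the explanatory variables affect the outcome (Theorem~\ref{th:none}). Five periods therefore accommodate feedback from two lags, and ten periods accommodate feedback from three. The same threshold governs identification (Theorem~\ref{th:id}). From $T_p$ periods on, the moment conditions point identify the common parameters for generic distributions of the unobservables. Below $T_p$, with finitely supported explanatory variables, identification fails whenever the unobservables have full support.

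Work on fixed effects logit models goes back to the conditional likelihood of \cite{Rasch}, which \cite{HK} adapted to models with a lagged outcome and strictly exogenous regressors. Moment conditions for that model are due to \cite{Kitazawa} and \cite{HW}, the latter building on the functional differencing of \cite{Bonhomme}. They have been counted and extended by \cite{Kruiniger}, \cite{DGKR}, \cite{Dano} and \cite{DHW}, whose models also have strictly exogenous regressors. Existing approaches to predetermined regressors restrict the fixed effects \citep{AC,HL} or the form of the feedback \citep{PB}. \cite{BDG23} also discuss feedback that is the same for all individuals, and \cite{Shin} studies Markovian feedback. \cite{BDG25} characterize the moment conditions that are robust to unrestricted feedback in general likelihood models. We restrict only the duration of the feedback.

Section~\ref{sec:model} introduces the model and characterizes all of its moment functions. Section~\ref{sec:two} works out the case $p=2$. Section~\ref{sec:general} presents the existence and impossibility theorems for general $p$, and Section~\ref{sec:id} turns to identification. Section~\ref{sec:conc} concludes. Proofs are in the appendix.

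\section{Moment conditions free of fixed effects and feedback}
\label{sec:model}

\subsection{Model and moment conditions}

We observe a random sample of $n$ individuals and drop the individual index. Each individual has an initial condition $Y_0\in\{0,1\}$, outcomes $Y=(Y_1,\ldots,Y_T)\in\{0,1\}^T$, and explanatory variables $X=(X_1,\ldots,X_T)$ with $X_t\in\X\subset\R^K$, where $K\ge1$.

Fix $p\geq1$ and let $J_t=\{s:\max(1,t-p)\leq s\leq t-1\}$. A \emph{feedback rule} is a list $h=(h_1,\ldots,h_T)$ of arbitrary maps $h_t:\{0,1\}^{J_t}\to\X$. In particular, $h_1$ is a point of $\X$. We write $h(y)=(h_t(y_{J_t}))_{t\le T}$ for the explanatory variables that $h$ produces along the outcome path $y$. Each individual has an unobserved rule $H$ and an unobserved fixed effect $A\in\R$, and
\begin{equation}
X_t=H_t(Y_{J_t}),\qquad
\Pr(Y_t=1\mid Y_0,\ldots,Y_{t-1},H,A)=\frac{\exp(X_t'\beta+Y_{t-1}\gamma+A)}{1+\exp(X_t'\beta+Y_{t-1}\gamma+A)} .
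\label{model}
\end{equation}
The common parameter is $\theta=(\beta,\gamma)$, with true value $\theta_0=(\beta_0,\gamma_0)$. A value $\tau=(y_0,h,\alpha)$ of $(Y_0,H,A)$ is called a \emph{type}. The distribution $G$ of types is unrestricted.

Equivalently, $X_t$ is an arbitrary function of $Y_{t-1},\ldots,Y_{t-p}$ and of unobserved strictly exogenous variables, which may be serially dependent in any way. Dependence on pre-sample outcomes is absorbed in $H$. Strict exogeneity is the case in which every $H_t$ is a constant map, and unrestricted feedback is the case $p\geq T-1$. What the model excludes is that an outcome moves the explanatory variables more than $p$ periods later, holding the intervening outcomes fixed. For example, it excludes autoregressive propagation of the feedback.

Throughout, we write
\[
a=\exp(\alpha),\qquad u_t=\exp(x_t'\beta+y_{t-1}\gamma),\qquad
f(y,y_0,x,\alpha,\theta)=\prod_{t=1}^T\frac{(a\,u_t)^{y_t}}{1+a\,u_t} .
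\]
The expectation of a function $m(y,y_0,x)$ conditional on the type is
\[
\E_{\theta,\tau}[m]=\sum_{y\in\{0,1\}^T}m\big(y,y_0,h(y)\big)\,f\big(y,y_0,h(y),\alpha,\theta\big).
\]
We call $m$ \emph{valid at $\theta$} if $\E_{\theta,\tau}[m]=0$ for all types $\tau$. Because $G$ is unrestricted, this is what it takes for the model to imply $\E[m(Y,Y_0,X)]=0$. The difficulty is that $m$ sees only the realized explanatory variables, whereas its expectation also involves those that other outcome paths would have produced.

\subsection{Master lemma for all valid moment functions}

Call a function of $(y,y_0,x)$ \emph{$t$-free} if it depends neither on $y_t$ nor on any $x_r$ with $t<r\leq t+p$. For example, $u_r$ is $t$-free unless $t<r\leq t+p$. For $t=1,\ldots,T$, define the polynomial
\begin{equation}
L_t(\xi)=(-1)^{y_t}\,\xi^{1-y_t}\prod_{r=t+1}^{\min(t+p,T)}(1+\xi\,u_r).
\label{defL}
\end{equation}

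\begin{lemma}
\label{lem:master}
A function $m$ is valid at $\theta$ if and only if, for every $a>0$, there are $t$-free functions $g_t$, $t=1,\ldots,T$, such that
\begin{equation}
m\,\prod_{t=1}^T u_t^{y_t}=\sum_{t=1}^T L_t(a)\,g_t .
\label{master}
\end{equation}
\end{lemma}

The idea is that changing $y_t$ changes only the next $p$ values of the explanatory variables. The factor $L_t(a)$ undoes the effect of this change on the path probability and reverses the sign, so that the paths cancel in pairs. The functions $g_t$ may depend on $a$, but the left side of \eqref{master} may not. Finding moment functions therefore amounts to eliminating $\xi$ from the polynomials $L_1,\ldots,L_T$, using only $t$-free multipliers.

\section{Moment functions for $p=2$ and $T=5$}
\label{sec:two}

\subsection{The moment function}

Let $p=2$ and $T=5$. Define the quadratic $C(\xi)=C_0+C_1\xi+C_2\xi^2$ by
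\[
C(\xi)=(1+\xi u_3)\times
\begin{cases}
(u_4-u_2)\,\xi & \text{if }(y_1,y_2)=(0,0),\\
u_2\,(1+\xi u_4) & \text{if }(y_1,y_2)=(0,1),\\
-u_4\,(1+\xi u_2) & \text{if }(y_1,y_2)=(1,0),\\
0 & \text{if }(y_1,y_2)=(1,1).
\end{cases}
\]
With $B=\prod_{t=1}^{T-2}u_t^{-y_t}$, the moment function is
\begin{equation}
m(y,y_0,x,\theta)=B\times
\begin{cases}
-u_T\,C_0 & \text{if }(y_{T-1},y_T)=(0,0),\\
C_2/u_T-C_1 & \text{if }(y_{T-1},y_T)=(0,1),\\
-C_2/u_{T-1} & \text{if }y_{T-1}=1 .
\end{cases}
\label{moment}
\end{equation}
We have written $T$ rather than $5$ because the same formula will apply for every $p$, with a different quadratic $C$.

\subsection{Verifying validity}

Fix a type and $(y_1,y_2,y_3)$. Let $U$ be the value that $u_5$ takes after $y_4=0$. It depends on $y_3$, but not on $(y_1,y_2)$. The expectation of \eqref{moment} over the last two outcomes is
\[
\frac{B}{1+au_4}\left[\frac{-UC_0+aC_2-aUC_1}{1+aU}-aC_2\right]
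=-\frac{B\,U\,C(a)}{(1+au_4)(1+aU)} .
\]
Now multiply by the probability of $(y_1,y_2,y_3)$ and sum over $(y_1,y_2)$. Let $b$ be the value of $u_2$ after $y_1=0$. Let $c$ be the value of $u_4$ after $y_2=0$, which does not depend on $y_1$. Up to a common factor, the sum is
\[
\sum_{y_1,y_2}\frac{a^{y_1+y_2}\,C(a)}{(1+au_2)(1+au_3)(1+au_4)}
=\frac{a(c-b)}{(1+ab)(1+ac)}+\frac{ab}{1+ab}-\frac{ac}{1+ac}=0 .
\]
Hence $m$ is valid, and so is its product with any function of $y_3$.

\section{Feedback of general duration $p$}
\label{sec:general}

\subsection{Moment conditions for $T\geq T_p$}

Let $p\geq2$ and $T=T_p=p^2+1$. The polynomials $L_t$ have degree up to $p+1$. Two neighbors have $p-1$ factors in common, and this allows us to lower the degree by one at the cost of a single time period. For $t\leq T-p-2$, let
\begin{equation}
R_t(\xi)=(1-y_{t+1})\,u_{t+p+1}\,L_t(\xi)-(1-y_t)\,u_{t+1}\,L_{t+1}(\xi).
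\label{defR}
\end{equation}
Explicitly,
\[
R_t(\xi)=\prod_{r=t+2}^{t+p}(1+\xi u_r)\times
\begin{cases}
(u_{t+p+1}-u_{t+1})\,\xi & \text{if }(y_t,y_{t+1})=(0,0),\\
u_{t+1}\,(1+\xi u_{t+p+1}) & \text{if }(y_t,y_{t+1})=(0,1),\\
-u_{t+p+1}\,(1+\xi u_{t+1}) & \text{if }(y_t,y_{t+1})=(1,0),\\
0 & \text{if }(y_t,y_{t+1})=(1,1),
\end{cases}
\]
so $R_t$ has degree at most $p$. We use it at the dates $t_k=1+(k-1)(p+1)$, for $k=1,\ldots,p-1$. Let $r_{k,j}$ be the coefficient of $\xi^j$ in $R_{t_k}$, and define
\begin{equation}
C(\xi)=\det\begin{pmatrix}
R_{t_1}(\xi)& r_{1,3}&\cdots&r_{1,p}\\
\vdots&\vdots&&\vdots\\
R_{t_{p-1}}(\xi)& r_{p-1,3}&\cdots&r_{p-1,p}
\end{pmatrix}.
\label{defC}
\end{equation}
For $3\le j\le p$, the coefficient of $\xi^j$ in \eqref{defC} is a determinant with two equal columns. Thus $C(\xi)=C_0+C_1\xi+C_2\xi^2$ has degree at most two. For $p=2$ we have $C=R_1$, as in Section~\ref{sec:two}. For $p=1$ and $T=3$ we set $C=L_1$.

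\begin{theorem}
\label{th:exist}
Let $p\geq1$, and let $m$ be defined by \eqref{moment} for $T_p$ time periods, with $C$ as above.
\begin{itemize}
\item[(i)] If $T=T_p$, then $m(\cdot,\theta)$ is valid at $\theta$, for every $\theta$. It is not identically zero if $x\mapsto x'\beta$ is not constant on $\X$.
\item[(ii)] Let $T\geq T_p$ and $1\leq t\leq T-T_p+1$. Let $m^{(t)}$ be $m$ evaluated on periods $t,\ldots,t+T_p-1$, with $Y_{t-1}$ as the initial condition. If the data are generated by \eqref{model} with parameter $\theta_0$, then
\[
\E\big[m^{(t)}(Y,Y_0,X,\theta_0)\,\big|\,Y_0,\ldots,Y_{t-1},H,A\big]=0 .
\]
\end{itemize}
\end{theorem}

By part (ii), any function of $(Y_0,\ldots,Y_{t-1},X_1,\ldots,X_t)$ can serve as an instrument for $m^{(t)}$. If some components of $X_t$ are known to be strictly exogenous, then their future values are instruments as well. The proof of validity uses only that $u_t$ is a positive function of $x_t$ and of the last $p$ outcomes. The index may therefore also contain time dummies, up to $p$ lags of the outcome, and interactions of those lags with $x_t$.

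\subsection{Impossibility of moment conditions when $T<T_p$}

The construction above is one of many ways to eliminate $\xi$. The next theorem shows that no other construction works with fewer time periods.

\begin{theorem}
\label{th:none}
Let $p\geq1$ and $T<T_p$, and suppose that $x\mapsto x'\beta$ is not constant on $\X$. Then the only function that is valid at $\theta=(\beta,\gamma)$ is $m=0$.
\end{theorem}

The theorem places no smoothness or functional form restriction on $m$, and it applies already to a single binary explanatory variable. The condition on $\beta$ cannot be dropped, because feedback is irrelevant when $x'\beta$ is constant. Together, Theorems~\ref{th:exist} and~\ref{th:none} say that the longest feedback that a panel with $T\geq3$ can accommodate is
\[
p=\big\lfloor\sqrt{T-1}\big\rfloor .
\]

The proof uses Lemma~\ref{lem:master} to turn a valid moment function into a polynomial $M$ of degree at most one in each of $2T$ variables, $w_t$ and $v_t$. This polynomial vanishes whenever one variable from each of the sets $\{w_t,v_{t+1},\ldots,v_{t+p}\}$ is set to a common value $\xi$. Setting one $v_r$ to $\xi$ takes care of $p$ of these sets and raises the degree in $\xi$ by one. The polynomial can vanish for every choice in the next set only once its degree has reached about $p$. This explains the order $p^2$. To obtain the exact threshold, we also show that in a panel that is just too short the polynomial must be symmetric in $p$ consecutive variables, and that this symmetry forces it to vanish.

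\subsection{Relation to existing results}

For $p=1$ we have $(C_0,C_1,C_2)=(0,1,u_2)$ if $y_1=0$ and $(C_0,C_1,C_2)=(-1,-u_2,0)$ if $y_1=1$. Formula \eqref{moment} then becomes
\begin{equation}
m^{\rm HW}(y,y_0,x,\theta)=
\begin{cases}
u_2/u_3-1&\text{if }(y_1,y_2,y_3)=(0,0,1),\\
-1&\text{if }(y_1,y_2)=(0,1),\\
u_3/u_1&\text{if }(y_1,y_2,y_3)=(1,0,0),\\
u_2/u_1&\text{if }(y_1,y_2,y_3)=(1,0,1),\\
0&\text{otherwise}.
\end{cases}
\label{mHW}
\end{equation}
This is the function $m^{(0)}$ of \cite{HW}, and a rescaling of one of the functions in \cite{Kitazawa}. The case $p=1$ of Theorem~\ref{th:exist} is contained in Theorem~2 and Appendix~A.2 of \cite{HW}, who also rule out $T=2$ when $\gamma\neq0$.\footnote{The numbering refers to the December 2023 version of arXiv:2005.05942.} The threshold for $p\geq2$ is new.

In the logit AR($p$) model with strictly exogenous regressors, $p+2$ periods are enough for moment conditions to exist; see \cite{HW} for $p\leq3$ and \cite{Dano} for general $p$. In that model the index is known, given the parameters, along outcome paths that were not realized. Theorem~\ref{th:none} shows that giving up this knowledge raises the requirement from $p+2$ to $p^2+1$ periods when $p\ge2$.

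When $p\geq T-1$ we have $T<T_p$, and Theorem~\ref{th:none} recovers the absence of moment conditions under unrestricted feedback in \cite{BDG23}. Lemma~\ref{lem:master} is a finite-duration counterpart of the characterization in \cite{BDG25}. The polynomial structure of the logit likelihood in $\exp(\alpha)$ is emphasized by \cite{DGKR}, and determinants appear as moment functions for static models in \cite{DDM}.

\section{Identification}
\label{sec:id}

Theorem~1 of \cite{HW} obtains identification by conditioning on the ordering of $X_1$, $X_2$ and $X_3$. Under feedback this is not possible, because later explanatory variables are not valid instruments. We use only $(Y_0,X_1)$.

In this section we assume that $\X$ is bounded and not contained in an affine hyperplane, and that $\beta_0\neq0$. The map $x\mapsto x'\beta$ is then non-constant on $\X$ for every $\beta\neq0$. For $T\geq T_p$, let $m(\theta)$ denote the function of Theorem~\ref{th:exist} on the first $T_p$ periods, with one exception. At $\beta=0$ the determinant \eqref{defC} may vanish identically, and there we let $m(\theta)$ be the function \eqref{mHW}. That function is valid at $\beta=0$ for every $p$, since the explanatory variables then play no role.

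\begin{lemma}
\label{lem:sep}
Let $T=T_p$ and fix $(\bar y_0,\bar x_1)\in\{0,1\}\times\X$. Consider the types with $y_0=\bar y_0$ and $h_1=\bar x_1$.
\begin{itemize}
\item[(i)] For every $\theta\neq\theta_0$, one of these types has $\E_{\theta_0,\tau}[m(\theta)]\neq0$.
\item[(ii)] For every $d\in\R^{K+1}\setminus\{0\}$, one of these types has $\E_{\theta_0,\tau}[\nabla_\theta m(\theta_0)'d]\neq0$.
\end{itemize}
\end{lemma}

This lemma is a consequence of the impossibility theorem. If it failed, then we could remove the last period from $m(\theta)$ and obtain a nonzero valid moment function for $T_p-1$ periods.

Let $\X_0\subset\X$ consist of $K+1$ affinely independent points. Partition $\X$ into $K+1$ measurable cells, each containing one of these points. Let $Z$ be the vector of the $2K+2$ indicators for the combinations of $Y_0$ and the cell of $X_1$, and define
\[
\overline m(\theta)=\E[Z\,m(\theta)] ,
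\]
where the expectation is under $\theta_0$ and the distribution of types. The identified set consists of all $\theta$ that, together with some distribution of types, reproduce the distribution of $(Y_0,Y,X)$.

\begin{theorem}
\label{th:id}
Let $p\geq1$, let $\X$ be bounded and not contained in an affine hyperplane, and let $\beta_0\neq0$.
\begin{itemize}
\item[(i)] Let $T\geq T_p$. There are finitely many types $\tau_1,\ldots,\tau_N$ with the following property. For every distribution $G$ and Lebesgue almost every $\lambda\in(0,\infty)^N$, if the types have distribution
\[
G_\lambda=\frac{G+\sum_j\lambda_j\,\delta_{\tau_j}}{1+\sum_j\lambda_j},
\]
then $\theta_0$ is the only solution of $\overline m(\theta)=0$ in $\R^{K+1}$, and the Jacobian of $\overline m$ at $\theta_0$ has rank $K+1$. In particular, $\theta_0$ is point identified.
\item[(ii)] Let $T<T_p$ and let $\X$ be finite. Suppose that the types have distribution $G$, and that for every $(y_0,h)$ the support of $G$ contains $(y_0,h,\alpha)$ for infinitely many $\alpha$. Then the identified set contains a neighborhood of $\theta_0$.
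\end{itemize}
\end{theorem}

Here $\delta_\tau$ is the point mass at $\tau$. Since $\lambda$ can be arbitrarily small, part (i) implies that identification holds on a set of distributions that is dense in total variation. Some distributions must be excluded. For example, $\beta_0$ is not identified if the explanatory variables never change over time.

When the conclusion of part (i) holds, estimation is standard. Let $\Theta$ be a compact set that contains $\theta_0$ in its interior and excludes $\beta=0$. On $\Theta$, the function $Z\,m(\theta)$ is smooth, and it and its gradient are bounded. Together with the unique root and the rank condition, these are the conditions of Theorems~2.6 and~3.4 in \cite{NM}. The generalized method of moments estimator over $\Theta$, with any fixed positive definite weight matrix, is therefore root-$n$ consistent and asymptotically normal.

\section{Conclusion}
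\label{sec:conc}

The moment condition approach of \cite{HW} extends to unknown, individual-specific feedback of any finite duration. For $p\geq2$, the number of time periods that this requires is exactly $p^2+1$. The moment functions are explicit, and they use only the realized values of the explanatory variables.

Two questions remain open. Our identification result is generic, and we have not given a primitive condition on the distribution of types that implies it. Also, Lemma~\ref{lem:master} characterizes all valid moment functions, but we have not derived an explicit basis for them or determined how to combine them efficiently.

\appendix

\section{Appendix: Proofs}

\subsection{Master lemma and existence}

\begin{proof}[\bf Proof of Lemma~\ref{lem:master}]
Fix $y_0$ and $a=e^\alpha$, and put $\varphi(y,x)=m(y,y_0,x)\,f(y,y_0,x,\alpha,\theta)$. We have
\[
L_t(a)\,\frac{a^{y_1+\cdots+y_T}}{\prod_{r=1}^T(1+au_r)}=(-1)^{y_t}\kappa_t,
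\qquad
\kappa_t=\frac{a^{1+\sum_{r\neq t}y_r}}{\prod_{r\notin\{t+1,\ldots,t+p\}}(1+au_r)},
\]
and $\kappa_t$ is positive and $t$-free. It therefore suffices to show that
\begin{equation}
\sum_y\varphi\big(y,h(y)\big)=0\quad\text{for all feedback rules }h
\label{zero}
\end{equation}
holds if and only if $\varphi=\sum_t(-1)^{y_t}\psi_t$ for some $t$-free functions $\psi_t$.

Changing $y_t$ changes only the components $t+1,\ldots,t+p$ of $h(y)$. It therefore reverses the sign of $(-1)^{y_t}\psi_t(y,h(y))$. This proves sufficiency.

For necessity, fix $x^*\in\X$. For $S\subset\{1,\ldots,T\}$, let $x^S$ have components $x_t$ for $t\in S$ and $x^*$ otherwise, and define
\[
\varphi_S(y,x)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,\varphi\big(y,x^{S'}\big).
\]
By inclusion and exclusion, $\varphi=\sum_S\varphi_S$. The function $\varphi_S$ depends on $x$ only through the $x_t$ with $t\in S$.

Fix $S$, $x$ and $\bar y\in\{0,1\}^T$, and let $J(S)=\bigcup_{t\in S}J_t$. For $S'\subset S$, let $h^{S'}$ be the rule whose $t$'th component equals $x_t$ if $t\in S'$ and $y_{J_t}=\bar y_{J_t}$, and equals $x^*$ otherwise. Apply \eqref{zero} to $h^{S'}$, multiply by $(-1)^{|S\setminus S'|}$, and sum over $S'\subset S$. If $y_{J_t}\neq\bar y_{J_t}$ for some $t\in S$, then $h^{S'}(y)$ does not depend on whether $t\in S'$, so the terms for this $y$ cancel. For all other $y$ we have $h^{S'}(y)=x^{S'}$. Hence
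\begin{equation}
\sum_{y:\;y_{J(S)}=\bar y_{J(S)}}\varphi_S(y,x)=0\qquad\text{for all }\bar y .
\label{slices}
\end{equation}
Expand $\varphi_S(y,x)=\sum_{V\subset\{1,\ldots,T\}}c_{S,V}(x)\prod_{t\in V}(-1)^{y_t}$ in the orthogonal basis of parity functions. By \eqref{slices}, $c_{S,V}=0$ whenever $V\subset J(S)$. Every remaining term has some $t\in V\setminus J(S)$, and $t\notin J(S)$ means that $S$ contains none of $t+1,\ldots,t+p$. That term is therefore $(-1)^{y_t}$ times a $t$-free function.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:exist}]
\emph{Validity.} Let $T=T_p$ and $a>0$. We first show that
\begin{equation}
C(a)=\sum_{t\leq T-p-1}L_t(a)\,g_t\qquad\text{with $t$-free }g_t .
\label{Cexp}
\end{equation}
For $p=1$ this is the definition of $C$. Let $p\geq2$. In \eqref{defR}, the multiplier of $L_t$ is $t$-free and the multiplier of $L_{t+1}$ is $(t+1)$-free. Row $j$ of \eqref{defC} is a function of $y_{t_j}$, $y_{t_j+1}$ and $u_{t_j+1},\ldots,u_{t_j+p+1}$. Since the dates $t_j$ are $p+1$ apart, row $j$ is $t_k$-free and $(t_k+1)$-free for every $k\neq j$. Expanding \eqref{defC} along its first column gives \eqref{Cexp}, because $t_{p-1}+1=T-p-1$.

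Note also that $t_{p-1}+p+1=T-1$. Thus, for every $p\geq1$, the polynomial $C$ depends only on $y_1,\ldots,y_{T-2}$ and $x_2,\ldots,x_{T-1}$.

Form the $3\times3$ matrix whose rows hold the coefficients of $1,\xi,\xi^2$ in $C$, $L_{T-1}$ and $L_T$. The second row is $(0,1,u_T)$ if $y_{T-1}=0$ and $(-1,-u_T,0)$ if $y_{T-1}=1$. The third row is $(0,1,0)$ if $y_T=0$ and $(-1,0,0)$ if $y_T=1$. For $(y_{T-1},y_T)=(0,0),(0,1),(1,0),(1,1)$, the determinant equals
\[
-u_TC_0,\qquad C_2-u_TC_1,\qquad -C_2,\qquad -u_TC_2,
\]
respectively. By \eqref{moment}, this is $m\prod_t u_t^{y_t}$.

Add $a$ times the second column and $a^2$ times the third column to the first column, and expand along it. This gives
\[
m\prod_tu_t^{y_t}=C(a)\,\Gamma_1+L_{T-1}(a)\,\Gamma_2+L_T(a)\,\Gamma_3 ,
\]
where the $\Gamma_i$ are cofactors. The cofactor $\Gamma_1$ is a function of $(y_{T-1},y_T,u_T)$, so it is $t$-free for all $t\leq T-p-1$. The cofactor $\Gamma_2$ is a function of $(C_1,C_2,y_T)$, so it is $(T-1)$-free. The cofactor $\Gamma_3$ does not involve $y_T$, so it is $T$-free. With \eqref{Cexp} we obtain \eqref{master}, and $m$ is valid by Lemma~\ref{lem:master}.

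\emph{Non-triviality.} For $p=1$ see \eqref{mHW}. For $p\geq2$ and non-constant $x'\beta$ we prove a stronger statement, which is needed later:
\begin{equation}
\text{each of $C_0$ and $C_2$ is nonzero at some $(y,x)$ with $y_{T-2}=1$.}
\label{nonzero}
\end{equation}
Choose $y$ with $(y_{t_k},y_{t_k+1})=(1,0)$ for all $k$ and with $y_{T-2}=1$. This is possible because $t_{p-1}+1<T-2$. Then
\[
r_{k,j}=-u_{t_k+p+1}\;e_j(u_{t_k+1},\ldots,u_{t_k+p}),
\]
where $e_j$ is the elementary symmetric polynomial of degree $j$. Different $k$ involve disjoint sets of the $u_r$. For $i\in\{0,2\}$, the coefficient $C_i$ is the determinant of $(r_{k,j})$ with columns $j=i,3,\ldots,p$. Different terms in the permutation expansion of this determinant have different degrees in the variables of some row, so they cannot cancel. Hence $C_i$ is a nonzero polynomial of degree at most one in each $u_r$. Such a polynomial cannot vanish on a product of two-point sets, and each $u_r$ takes at least two values as $x_r$ varies. This proves \eqref{nonzero}, and hence $m\not\equiv0$.

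\emph{Part (ii).} Conditional on $(Y_0,\ldots,Y_{t-1},H,A)$, periods $t,\ldots,t+T_p-1$ follow the $T_p$-period model with initial condition $Y_{t-1}$. Its feedback rule is obtained by inserting the earlier outcomes into $H$. Now apply part (i).
\end{proof}

\subsection{Key intermediate results for the proof of Theorem~\ref{th:none}}

For integers $\ell\geq1$ and $0\leq k\leq p$, consider the sets of variables
\[
E_s=\{w_s\}\cup\{v_r:\ s<r\leq\min(s+p,\ell+k)\},\qquad s=1,\ldots,\ell .
\]
The last of them is $E_\ell=\{w_\ell,v_{\ell+1},\ldots,v_{\ell+k}\}$. A \emph{hitting set for $(\ell,k)$} is a subset of $\bigcup_sE_s$ that meets every $E_s$. For $\ell\leq0$ there are no sets $E_s$, and the empty set is a hitting set.

Let $M$ be a real polynomial in $\xi$ and finitely many other variables. We call $M$ \emph{$(\ell,k,D)$-null} if
\begin{itemize}
\item it has degree at most $D$ in $\xi$ and at most one in each other variable, and
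\item it becomes the zero polynomial when $\xi$ is substituted for all the variables in any hitting set for $(\ell,k)$.
\end{itemize}
For $\ell\leq0$ this forces $M=0$. The polynomial may involve variables outside $\bigcup_sE_s$, and those may be renamed freely. We use two simple observations.

First, a nonzero $(\ell,0,0)$-null polynomial with $\ell\ge1$ does not involve $\xi$. Renaming $w_\ell$ as $\xi$ turns it into a nonzero $(\ell-1,1,1)$-null polynomial.

Second, when $k=p$, the \emph{reflection} $w_s\mapsto w_{\ell+1-s}$, $v_r\mapsto v_{\ell+p+2-r}$ maps $E_s$ onto $E_{\ell+1-s}$. It therefore preserves the property of being $(\ell,p,D)$-null. It exchanges $\{v_2,\ldots,v_{p+1}\}$ and $\{v_{\ell+1},\ldots,v_{\ell+p}\}$.

The next lemma is an elementary form of the restrict-or-divide argument from polynomial interpolation, known as the Horace method \citep{Hirschowitz}.

\begin{lemma}
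\label{lem:peel}
Let $\ell\geq1$ and $1\leq D\leq k\leq p$, and let $M\neq0$ be $(\ell,k,D)$-null. Then there is a nonzero $(\ell',k',D')$-null polynomial $M'$, where either
\[
(\ell',k',D')=(\ell-p+i,\ p-i,\ D+1-i)\quad\text{for some }0\leq i\leq\min(D,k-1),
\]
or $(\ell',k',D')=(\ell-1,1,1)$. In particular, $\ell'\geq1$. If $M$ is symmetric in a set of variables outside $E_\ell\cup\{\xi\}$, then so is $M'$.
\end{lemma}

\begin{proof}
Write $(z_1,\ldots,z_{k+1})=(v_{\ell+1},\ldots,v_{\ell+k},w_\ell)$. Let $i\geq0$ be the largest integer such that $\prod_{j\leq i}(\xi-z_j)$ divides $M$. Then $i\leq D\leq k$. The quotient $M_1$ has degree at most $D-i$ in $\xi$, and it is not divisible by $\xi-z_{i+1}$. Substituting $\xi$ for $z_{i+1}$ in $M_1$ therefore gives a nonzero polynomial $M'$ of degree at most $D+1-i$ in $\xi$. Both operations preserve symmetry in the other variables.

If $i<k$, put $(\ell',k')=(\ell-p+i,p-i)$. If $i=k$, put $(\ell',k')=(\ell-1,1)$; in this case $D=k$, so that $D+1-i=1$. In both cases $\ell'<\ell$ and $\ell'+k'=\ell$, and $z_{i+1}$ belongs to $E_s$ for all $s>\ell'$.

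Let $S$ be a hitting set for $(\ell',k')$. It contains none of the $z_j$, and $S\cup\{z_{i+1}\}$ is a hitting set for $(\ell,k)$. Substituting $\xi$ for the variables in $S\cup\{z_{i+1}\}$ annihilates $M$ and leaves $\prod_{j\leq i}(\xi-z_j)$ unchanged. It therefore annihilates $M_1$. Hence substituting $\xi$ for the variables in $S$ annihilates $M'$.
\end{proof}

\begin{lemma}
\label{lem:null}
Let $p\geq2$ and $1\leq D\leq k\leq p$, and put $\nu(D)=(p-D)(p+1)$. Every $(\ell,k,D)$-null polynomial is zero if
\begin{itemize}
\item[(a)] $k<p$ and $\ell\leq\nu(D)$, or
\item[(b)] $k=p$ and $\ell\leq\nu(D)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\ell$, for both statements and all $(k,D)$ at once. There is nothing to prove for $\ell\leq0$. Let $\ell\geq1$, and suppose that $M\neq0$ is $(\ell,k,D)$-null.

\medskip\noindent\emph{Case (a).} Here $D\leq p-1$. Lemma~\ref{lem:peel} gives a nonzero $(\ell',k',D')$-null polynomial with $\ell'<\ell$. In its first alternative with $i=0$, we have $k'=p$, $D'=D+1\leq p$ and
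\[
\ell'=\ell-p\leq\nu(D)-p=\nu(D+1)+1,
\]
which contradicts (b) for $\ell'$. In all other cases, $1\leq D'\leq k'<p$ and $D'\leq D$. Then $\ell'<\nu(D)\leq\nu(D')$, which contradicts (a) for $\ell'$.

\medskip\noindent\emph{Case (b).} If $D=p$, then $\ell=1$ and Lemma~\ref{lem:peel} gives $\ell'\leq0$, a contradiction. So let $D\leq p-1$. We argue in three steps.

\smallskip\noindent\emph{Step 1: $M$ is symmetric in $v_{\ell+1},\ldots,v_{\ell+p}$.} Let $\ell<j<\ell+p$, and let $M^\sigma$ be $M$ with $v_j$ and $v_{j+1}$ exchanged. Then $M-M^\sigma=(v_j-v_{j+1})\,Q$, where $Q$ involves neither $v_j$ nor $v_{j+1}$ and has degree at most $D$ in $\xi$. We claim that $Q$ is $(j-p,p-1,D)$-null.

Let $S$ be a hitting set for $(j-p,p-1)$. It contains no $v_r$ with $r\geq j$. Both $v_j$ and $v_{j+1}$ belong to $E_s$ for all $s>j-p$. Hence $S\cup\{v_j\}$ and $S\cup\{v_{j+1}\}$ are both hitting sets for $(\ell,p)$. After $\xi$ is substituted for the variables in $S$, the polynomial $M$ is therefore divisible by $(\xi-v_j)(\xi-v_{j+1})$. The quotient involves neither $v_j$ nor $v_{j+1}$, since $M$ has degree at most one in each. So the substituted polynomial is symmetric in $v_j$ and $v_{j+1}$, and the substitution annihilates $Q$. This proves the claim.

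Since $j-p\leq\ell-1\leq\nu(D)$ and $D\leq p-1$, statement (a) for $j-p$ gives $Q=0$. Adjacent transpositions generate all permutations, which completes this step.

\smallskip\noindent\emph{Step 2: reduction to $\ell\leq p$.} After a reflection, $M$ is symmetric in $v_2,\ldots,v_{p+1}$. Because $D\geq1$, we have $\nu(D)+1\leq p\,(p+1-D)$. Thus
\begin{equation}
1\leq D\leq k\leq p,\qquad 1\leq\ell\leq p\,(p+1-D).
\label{invariant}
\end{equation}
Suppose that a nonzero $(\ell,k,D)$-null polynomial is symmetric in $v_2,\ldots,v_{p+1}$, that \eqref{invariant} holds, and that $\ell>p$. Then $D\leq p-1$, and $E_\ell$ contains none of $v_2,\ldots,v_{p+1}$. Lemma~\ref{lem:peel} gives a nonzero $(\ell',k',D')$-null polynomial with the same symmetry and with $1\le\ell'<\ell$. The new triple again satisfies \eqref{invariant}. This is clear for $(\ell-1,1,1)$. For the other alternative it follows from $1\leq D+1-i\leq p-i$ and
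\[
\ell-p+i\leq p\,(p-D)+i\leq p\,(p-D+i).
\]
By repeating this, we reach a nonzero $(\ell_*,k_*,D_*)$-null polynomial $M_*$ that is symmetric in $v_2,\ldots,v_{p+1}$, with $1\leq D_*\leq k_*\leq p$ and $1\leq\ell_*\leq\min(p,\ell)$.

\smallskip\noindent\emph{Step 3: contradiction.} Since $\ell_*\leq p$ and $k_*\ge1$, the single variable $v_{\ell_*+1}$ forms a hitting set for $(\ell_*,k_*)$. It is one of $v_2,\ldots,v_{p+1}$. By symmetry, $M_*$ is divisible by $\prod_{r=2}^{p+1}(\xi-v_r)$. Hence $D_*=k_*=p$, and the quotient involves neither $\xi$ nor $v_2,\ldots,v_{p+1}$. The quotient is nonzero, and it is annihilated by every hitting set for $(\ell_*,p)$ that avoids these variables.

After the reflection for $\ell_*$, it is annihilated by every hitting set for $(\ell_*,p)$ that avoids $v_{\ell_*+1},\ldots,v_{\ell_*+p}$. These are the hitting sets for $(\ell_*,0)$, so the reflected quotient is $(\ell_*,0,0)$-null. It yields a nonzero $(\ell_*-1,1,1)$-null polynomial. As $\ell_*-1<\ell$ and $\ell_*-1\leq p-1\leq\nu(1)$, this contradicts (a) for $\ell_*-1$.
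\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:none}]
Suppose that $m$ is valid and that $m(\bar y,y_0,\bar x)\neq0$. Fix this $y_0$. For each $t$, choose $\hat x_t\in\X$ with $\hat x_t'\beta\neq\bar x_t'\beta$, and restrict $x_t$ to $\{\bar x_t,\hat x_t\}$. For each $y$, a function of the restricted $x$ is represented by a unique polynomial in $(u_1,\ldots,u_T)$ of degree at most one in each variable.

For a $t$-free function, this polynomial does not involve $u_{t+1},\ldots,u_{t+p}$. It does not depend on $y_t$ either, because the values of the other $u_r$ do not. Hence $L_t(a)g_t$ has degree at most one in each $u_r$, and \eqref{master} holds as an identity between such polynomials.

Now apply, for each $t$ and each $r$, the linear bijections
\[
\psi(y_t)\ \longmapsto\ \psi(0)+\psi(1)\,w_t,
\qquad\qquad
c_0+c_1u_r\ \longmapsto\ c_1-c_0\,v_r .
\]
They send $(-1)^{y_t}a^{1-y_t}$ to $a-w_t$ and $1+au_r$ to $a-v_r$. Their tensor product sends the left side of \eqref{master} to a nonzero polynomial $M(w,v)$, which has degree at most one in each variable and does not depend on $a$. For every $a>0$ we obtain
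\[
M=\sum_{t=1}^T M_{t,a}\;(a-w_t)\prod_{r=t+1}^{\min(t+p,T)}(a-v_r)
\]
for some polynomials $M_{t,a}$. So $M$ vanishes when the variables in a hitting set for $(T,0)$ are all set to $a$. As this holds for every $a>0$, $M$ is $(T,0,0)$-null. It yields a nonzero $(T-1,1,1)$-null polynomial.

For $p\geq2$ we have $T-1\leq p^2-1=\nu(1)$, which contradicts Lemma~\ref{lem:null}(a). For $p=1$ we have $T-1\leq1$. The case $T-1=0$ is impossible by definition, and for $T-1=1$ Lemma~\ref{lem:peel} gives $\ell'=0$, a contradiction.
\end{proof}

\subsection{Identification}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sep}]
All types in this proof have $y_0=\bar y_0$ and $h_1=\bar x_1$. Suppose that a function of fewer than $T_p$ periods has expectation zero under $\theta_0$ for all such types. Its product with the indicator of $(y_0,x_1)=(\bar y_0,\bar x_1)$ is then valid at $\theta_0$. By Theorem~\ref{th:none}, the function vanishes whenever $(y_0,x_1)=(\bar y_0,\bar x_1)$.

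This proves (i) when $p\geq2$ and $\beta=0$, because \eqref{mHW} uses $3<T_p$ periods and takes the value $-1$. In all remaining cases, $m(\theta)$ is given by \eqref{moment}.

Let $u_t$, $B$ and $C$ be evaluated at $\theta$, and let $u_t^0$ be the value of $u_t$ at $\theta_0$. Let $\tau$ be a type for $T-1$ periods. For $x\in\X$, extend it to a type $\tau_x$ for $T$ periods by setting $h_T\equiv x$. Put $U=\exp(x'\beta)$, $U^0=\exp(x'\beta_0)$ and $\rho=u^0_{T-1}/u_{T-1}$. Given $y_1,\ldots,y_{T-2}$, the expectation of $m(\theta)$ under $(\theta_0,\tau_x)$ is
\[
\frac{B}{1+au^0_{T-1}}\left[\frac{-UC_0+aU^0(C_2/U-C_1)}{1+aU^0}-a\rho\,C_2\right].
\]
Multiplying by $(1+aU^0)/U^0$ gives
\[
\frac{B}{1+au^0_{T-1}}\left[-\frac{U}{U^0}\,C_0+aC_2\Big(\frac1U-\frac{\rho}{U^0}\Big)-aC_1-a^2\rho\,C_2\right].
\]
Let $\Delta$ denote the difference between two values of $x$. It removes the last two terms, so that
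\begin{equation}
\Delta\left\{\frac{1+aU^0}{U^0}\;\E_{\theta_0,\tau_x}[m(\theta)]\right\}=\E_{\theta_0,\tau}[m^*(\theta)],
\label{shorten}
\end{equation}
where
\[
m^*(\theta)=B\left[-(1-y_{T-1})\,C_0\,\Delta\Big(\frac U{U^0}\Big)
+y_{T-1}\,C_2\left(\frac{\Delta(1/U)}{u^0_{T-1}}-\frac{\Delta(1/U^0)}{u_{T-1}}\right)\right].
\]
The function $m^*(\theta)$ uses $T-1$ periods and does not involve $a$. Recall that $B>0$ and that $C$ does not depend on $(y_0,x_1)$.

(i) Suppose that $\E_{\theta_0,\tau}[m(\theta)]=0$ for all the types under consideration. By \eqref{shorten} and the first paragraph, $m^*(\theta)$ vanishes at $(y_0,x_1)=(\bar y_0,\bar x_1)$, for every pair of values of $x$. We have $C_0\not\equiv0$, by \eqref{nonzero} if $p\geq2$ and because $C_0=-y_1$ if $p=1$. Hence $U/U^0=\exp(x'(\beta-\beta_0))$ is constant on $\X$, and $\beta=\beta_0$.

If $p\geq2$, choose the pair with $\Delta(1/U^0)\neq0$, and use \eqref{nonzero} to find a point with $C_2\neq0$ and $y_{T-2}=y_{T-1}=1$. At that point $u_{T-1}=u_{T-1}^0$, so $\gamma=\gamma_0$. If $p=1$, then exactly one entry of \eqref{mHW} depends on $\gamma$ for given $y_0$, and its derivative is never zero. The expectation is then strictly monotone in $\gamma$, and again $\gamma=\gamma_0$.

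(ii) Suppose that the expected derivative in direction $d=(d_\beta,d_\gamma)$ is zero for all the types under consideration. Differentiating \eqref{shorten} at $\theta_0$ shows in the same way that $\nabla_\theta m^*(\theta_0)'d$ vanishes. The factors that multiply $BC_0$ and $BC_2$ in $m^*$ are zero at $\theta_0$, so only they need to be differentiated. For $y_{T-1}=0$ we obtain $C_0\,\Delta(x'd_\beta)=0$, and hence $d_\beta=0$. For $y_{T-1}=1$ we then obtain $C_2\,\Delta(1/U^0)\,y_{T-2}\,d_\gamma=0$. If $p\geq2$, this gives $d_\gamma=0$ by \eqref{nonzero}. If $p=1$, then $d_\gamma=0$ because the derivative in $\gamma$ noted above is nonzero.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:id}]
For given $(y_0,h)$, the expectation under $\theta_0$ of any function of the data is a rational function of $a$. A common denominator is the product of the factors $1+au_t$ over all $2^T-1$ pairs of a period $t$ and a history $(y_1,\ldots,y_{t-1})$. The numerator then has degree less than $2^T$. The expectation is therefore zero for all $\alpha$ as soon as it is zero for $2^T$ values of $\alpha$.

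(i) Periods after $T_p$ do not affect the expectation of $m(\theta)$. Let $\tau_1,\ldots,\tau_N$ be all the types whose feedback rule takes values in $\X_0$ and whose fixed effect lies in $\{1,\ldots,2^T\}$. Apply Lemma~\ref{lem:sep} with $\X_0$ in place of $\X$. By the previous paragraph, the types in that lemma can be chosen among the $\tau_j$. Under $G_\lambda$, the vector $\overline m(\theta)$ equals $\Psi(\theta,\lambda)/(1+\sum_j\lambda_j)$, where
\[
\Psi(\theta,\lambda)=\int\E_{\theta_0,\tau}[Z\,m(\theta)]\,dG(\tau)+\sum_{j=1}^N\lambda_j\,\E_{\theta_0,\tau_j}[Z\,m(\theta)] .
\]
Since $\X$ is bounded, $\Psi$ is smooth on $\{\theta:\beta\neq0\}\times(0,\infty)^N$.

The type determines $Z$, so each column of $\partial\Psi/\partial\lambda'$ is a multiple of a unit vector in $\R^{2K+2}$. If $\theta\neq\theta_0$, then by Lemma~\ref{lem:sep}(i) every unit vector occurs with a nonzero multiple, and $\partial\Psi/\partial\lambda'$ has rank $2K+2$. By the implicit function theorem, the zeros of $\Psi$ with $\beta\neq0$ and $\theta\neq\theta_0$ form a smooth manifold, possibly empty, of dimension
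\[
N+(K+1)-(2K+2)<N .
\]
Its projection onto $\lambda$ therefore has Lebesgue measure zero.

The same argument applies to $\Psi$ on the line $\beta=0$, where it is smooth in $(\gamma,\lambda)$. By Lemma~\ref{lem:sep}(ii), it also applies to the map $(d,\lambda)\mapsto[\partial\Psi(\theta_0,\lambda)/\partial\theta']\,d$, with $d$ on the unit sphere of $\R^{K+1}$. For $\lambda$ outside the union of these three null sets, $\overline m$ has no root other than $\theta_0$, and its Jacobian at $\theta_0$ has rank $K+1$. Finally, $m(\theta)$ is valid at $\theta$. Every $\theta$ in the identified set, including $\theta_0$, is therefore a root of $\overline m$.

(ii) Let $P(\theta,\tau)\in\R^q$, with $q=2^{T+1}|\X|^T$, be the vector of probabilities of $(Y_0,Y,X)$ given the type. A vector that is orthogonal to $P(\theta_0,\tau)$ for all $\tau$ in the support of $G$ is a valid moment function, by the first paragraph. By Theorem~\ref{th:none} it is zero. Hence there are $q$ support points at which the vectors $P(\theta_0,\tau)$ are linearly independent.

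Let $V_1,\ldots,V_q$ be neighborhoods of these points, and put $P_j(\theta)=\int_{V_j}P(\theta,\tau)\,dG(\tau)$. Each $V_j$ has positive probability. If the neighborhoods are small enough, then by continuity the $P_j(\theta)$ form a basis of $\R^q$ at $\theta_0$, and hence for all $\theta$ near $\theta_0$. Define $c(\theta)\in\R^q$ by
\[
\sum_{j=1}^q c_j(\theta)\,P_j(\theta)=\int\big[P(\theta_0,\tau)-P(\theta,\tau)\big]\,dG(\tau).
\]
Then $c(\theta)\to0$ as $\theta\to\theta_0$. For $\theta$ near $\theta_0$, the measure $d\widetilde G=\big(1+\sum_jc_j(\theta)\mathbf 1_{V_j}\big)\,dG$ is therefore nonnegative, and it satisfies
\[
\int P(\theta,\tau)\,d\widetilde G(\tau)=\int P(\theta_0,\tau)\,dG(\tau).
\]
Summing the coordinates shows that $\widetilde G$ has total mass one. Thus $\theta$ belongs to the identified set.
\end{proof}

\end{document}
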